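\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hyphens]{url}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{\mathrm{P}(\N)}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\comp}{^{\mathrm{c}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\DeclareMathOperator{\cf}{cf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Products of Menger spaces]{Products of Menger spaces:\\ a diagonal approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
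Szewczak and Tsaban proved that, if $\fd\le\fr$, then there are two
$\fd$-concentrated, and hence Menger, sets of reals whose product is not Menger.
We give a short, direct proof. It produces a non-Menger set that becomes Menger
when countably many points are added, and then reappears as a closed subset of
the square. A similar argument simplifies their ZFC theorem on products with
$\kappa$-unbounded sets. We also show that the hypothesis $\fd\le\fr$ is necessary
for $\fd$-concentrated examples.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{Menger} if, given open covers $\cU_0,\cU_1,\dots$ of it, one can
select finitely many members of each $\cU_n$ so that the selected sets cover the
space~\cite{Menger,Hurewicz}. This property passes to closed subspaces and to
continuous images. Its behavior under products of \emph{real sets}, that is,
spaces homeomorphic to subsets of the real line, depends on set theory.
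The Continuum Hypothesis provides Menger real sets with a non-Menger
product~\cite[Theorem~3.7]{JMSS}, and the Miller model has none~\cite{Zd}.

Szewczak and Tsaban~\cite{ST} obtained such sets from the inequality $\fd\le\fr$
between the dominating and reaping numbers. Their main result is that this
inequality yields two $\fd$-concentrated real sets whose product is not Menger.
The proof has two stages. First, a lemma of Mej\'\i a gives a bi-$\fd$-unbounded
set~\cite[Theorem~3.3]{ST}, which provides one factor. Then a ZFC
theorem~\cite[Theorem~2.7]{ST} provides the other factor, by interleaving sets and
computing in the Cantor group. This method remains in use~\cite{KSZ}.
The shortest earlier proof of the main result that we know is due to Szewczak,
Tsaban, and Zdomskyy~\cite[Theorem~2.1 and Lemma~2.2]{STZ}. It avoids the second
stage by means of a harder lemma: two sets are assembled from overlapping
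intervals, taken from two nested partitions, so that the maximum of their
complements dominates a prescribed function.

We show that neither the second stage nor the harder lemma is needed.
The sets used for Mej\'\i a's lemma are unions of blocks of a single interval
partition. If the partitions are sparse enough, then the endpoints of these sets
form a dominating family. The bi-$\fd$-unbounded set is then \emph{itself} not
Menger, and it is the antidiagonal in the square of a $\fd$-concentrated set.
The use of a closed diagonal to refute a covering property of a product is
classical; see the work of Michael~\cite{Michael} and Lawrence~\cite{Lawrence}.

Section~\ref{sec:zfc} fixes notation and gives a diagonal proof of the ZFC theorem.
The main result is Theorem~\ref{thm:main}; its proof uses only the notation and
the classical facts recalled in Section~\ref{sec:zfc}.
Section~\ref{sec:bi} recovers the accompanying results on bi-$\fd$-unbounded sets.
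The last section identifies the borrowed ingredients and proves a converse to the
main result.

\section{Products with concentrated sets}\label{sec:zfc}

Let $\N=\{0,1,\dots\}$. We give $\PN$ the topology of the Cantor cube, so that
subspaces of $\PN$ and of $\PN^2$ are real sets. The families of finite and of
infinite subsets of $\N$ are denoted $\Fin$ and $\roth$, and $x\comp:=\N\sm x$.
A set $a\in\roth$ is also viewed as the function $a(0)<a(1)<\dotsb$ that
enumerates it. We write $a\le b$ if $a(n)\le b(n)$ for all $n$, and $a\le^* b$ if
this holds for all but finitely many $n$. Note that $n\le a(n)$, and that
$b\sub a$ implies $a\le b$. \emph{Bounded} always refers to the order $\le$.
Since the maps $a\mapsto a(n)$ are continuous, compact subsets of $\roth$ are bounded.

A set $D\sub\roth$ is \emph{dominating} if every $a\in\roth$ satisfies $a\le^* d$
for some $d\in D$. The least cardinality of such a set is $\fd$.
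Adding constants to the members of a dominating set, we obtain a family
\[
\set{d_\alpha}{\alpha<\fd}\sub\roth,
\]
fixed from now on, such that every $a\in\roth$ satisfies $a\le d_\alpha$ for some $\alpha$.
We use two classical facts, going back to Hurewicz~\cite[Theorem~4.4]{JMSS}:
dominating subsets of $\roth$ are not Menger, and real sets of cardinality less
than $\fd$ are Menger.

\begin{defn}
Let $\kappa$ be an infinite cardinal, and $X$ be a real set with $|X|\ge\kappa$.
The set $X$ is \emph{$\kappa$-concentrated} on a countable set $Q\sub X$ if every
open set containing $Q$ omits fewer than $\kappa$ points of $X$.
A set $X\sub\roth$ with $|X|\ge\kappa$ is \emph{$\kappa$-unbounded} if all of its
bounded subsets have cardinality less than $\kappa$.
\end{defn}

For $\kappa\le\fd$, a $\kappa$-concentrated real set is Menger: one selection covers
the countable set, and a second one covers the fewer than $\fd$ remaining points.

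\begin{thm}[{Szewczak--Tsaban~\cite[Theorem~2.7]{ST}}]\label{thm:zfc}
Suppose that a set $X\sub\roth$ has a $\kappa$-unbounded subset, where $\kappa$ is
$\fd$ or $\cf(\fd)$. Then $X\times Y$ is not Menger for some $\fd$-concentrated real set $Y$.
\end{thm}

\begin{proof}
List a $\kappa$-unbounded subset of $X$ of cardinality $\kappa$ as $a_\alpha$, $\alpha<\fd$.
Use no repetitions if $\kappa=\fd$, and repeat each element fewer than $\fd$ times
if $\kappa=\cf(\fd)<\fd$. In both cases, a bounded set contains $a_\alpha$ for
fewer than $\fd$ indices $\alpha$. Put $b_\alpha:=a_\alpha\circ d_\alpha$, so that
$b_\alpha\sub a_\alpha$ and $d_\alpha\le b_\alpha$, and let
\[
Y:=\set{(a_\alpha,b_\alpha)}{\alpha<\fd}\cup\Fin^2 .
\]

Let $U\sub\PN^2$ be an open set containing $\Fin^2$. The set
$\set{a\cup b}{(a,b)\notin U}$ is a compact subset of $\roth$, hence bounded, and it
contains $a_\alpha$ whenever $(a_\alpha,b_\alpha)\notin U$. Thus $|Y\sm U|<\fd$.

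The members of $X$ are infinite, so the closed set $\set{(x,(a,b))\in X\times Y}{x=a}$
projects, in its last coordinate, onto the dominating set $\set{b_\alpha}{\alpha<\fd}$.
Hence $|Y|=\fd$, and $X\times Y$ is not Menger.
\end{proof}

\section{A Menger set with a non-Menger square}\label{sec:main}

A set $r$ \emph{reaps} a family of infinite sets if both $r$ and $r\comp$ meet
each member of the family in an infinite set. The least cardinality of a subfamily of
$\roth$ that cannot be reaped is $\fr$.
Intervals $[m,n)$ are taken in $\N$, and $d^n$ is the $n$-th iterate of a function $d$.
For $x\sub\N$, let
\[
\ell(x):=x\sm\set{k+1}{k\in x}
\]
be the set of left endpoints of the maximal intervals of $x$.
The map $\ell$ is continuous, and $\ell(x)$ is infinite whenever $x$ and $x\comp$ are.

\begin{thm}[{\cite[Theorems~3.2 and~3.3]{ST}, \cite[Theorem~2.1]{STZ}}]\label{thm:main}
If $\fd\le\fr$, then there is a $\fd$-concentrated, and hence Menger, real set $X$
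such that $X\times X$ is not Menger.
\end{thm}

\begin{proof}
Fix $\alpha<\fd$. The functions $n\mapsto d_\beta^{\,n}(n)$, for $\beta\le\alpha$,
are too few to be dominating, so some $a\in\roth$ is not $\le^*$ any of them.
Increasing $a$, we arrange that $d_\alpha\le a$. For each $\beta\le\alpha$, the set
\[
I_\beta:=\set{n}{d_\beta(a(n))<a(n+1)}
\]
is infinite. Indeed, if $I_\beta\sub[0,m)$, then
$a(n)\le d_\beta^{\,n-m}(a(m))\le d_\beta^{\,n}(n)$ for all $n\ge a(m)$.
As $\fd\le\fr$, some set $r$ reaps the family $\set{I_\beta}{\beta\le\alpha}$. Let
\[
x_\alpha:=\bigcup_{n\in r}[a(n),a(n+1)).
\]
Both $x_\alpha$ and $x_\alpha\comp$ are infinite. Since $\ell(x_\alpha)\sub a$, we have
\begin{equation}\label{eq:dom}
d_\alpha\le\ell(x_\alpha).
\end{equation}
Each of the sets $y\in\{x_\alpha,x_\alpha\comp\}$ misses the interval $[a(n),a(n+1))$
for some $n\in I_\beta$. As $y(a(n))\ge a(n)$, this forces
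$y(a(n))\ge a(n+1)>d_\beta(a(n))$. Therefore,
\begin{equation}\label{eq:unb}
x_\alpha\not\le d_\beta\quad\text{and}\quad x_\alpha\comp\not\le d_\beta
\qquad\text{for all }\beta\le\alpha.
\end{equation}

Let $A:=\set{x_\alpha,x_\alpha\comp}{\alpha<\fd}$ and $X:=A\cup\Fin$.
If $U\sub\PN$ is an open set containing $\Fin$, then the compact set
$\PN\sm U\sub\roth$ is bounded by some $d_\beta$. By~\eqref{eq:unb}, we have
$X\sm U\sub\set{x_\alpha,x_\alpha\comp}{\alpha<\beta}$, and thus $|X\sm U|<\fd$.

No member of $X$ is cofinite, so the closed set $\set{(x,y)\in X\times X}{y=x\comp}$
projects onto $A$. By~\eqref{eq:dom}, the continuous image $\ell[A]\sub\roth$ is dominating.
Hence $|X|=\fd$, and $X\times X$ is not Menger.
\end{proof}

\section{Bi-$\fd$-unbounded sets}\label{sec:bi}

Szewczak and Tsaban formulate their results in terms of the following notion.
We derive these formulations for completeness.

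\begin{defn}
A family $B$ of infinite sets with infinite complements is
\emph{bi-$\kappa$-unbounded} if it is $\kappa$-unbounded and so is $\set{x\comp}{x\in B}$.
\end{defn}

\begin{cor}[{\cite[Theorem~3.2]{ST}}]
Let $B$ be bi-$\kappa$-unbounded, where $\kappa$ is $\fd$ or $\cf(\fd)$.
Then $B\cup\Fin$ is $\kappa$-concentrated, and its product with some
$\fd$-concentrated real set is not Menger.
\end{cor}

\begin{proof}
The complement of an open set containing $\Fin$ is bounded, which gives the first assertion.
Complementation maps $B\cup\Fin$ homeomorphically onto a subset of $\roth$ to
which Theorem~\ref{thm:zfc} applies.
\end{proof}

Suppose that $\fr<\fd$. Closing an unreapable family of cardinality $\fr$ under
removal of finite sets, we obtain a family $R\sub\roth$ with $|R|<\fd$ such that
\begin{equation}\label{eq:R}
\text{for each $u\sub\N$, some $s\in R$ satisfies $s\sub u$ or $s\sub u\comp$.}
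\end{equation}
The next fact is known. Our argument is the one in a footnote to the proof
of~\cite[Theorem~3.3]{ST}, with the ultrafilter removed.

\begin{lem}\label{lem:reg}
If $\fr<\fd$, then $\fd$ is regular.
\end{lem}

\begin{proof}
Let $C\sub\fd$ be cofinal. For $\alpha\in C$, choose $g_\alpha\in\roth$ such that
$g_\alpha\not\le d_\beta\circ s$ for all $\beta\le\alpha$ and $s\in R$.
Given $\beta<\fd$, take $\alpha\in C$ above $\beta$, and apply~\eqref{eq:R} to
$u:=\set{k}{d_\beta(k)<g_\alpha(k)}$. The case $s\sub u\comp$ would give
$g_\alpha\le g_\alpha\circ s\le d_\beta\circ s$. So $s\sub u$, and
$d_\beta\le d_\beta\circ s\le g_\alpha\circ s$.
Thus the set $\set{g_\alpha\circ s}{\alpha\in C,\ s\in R}$ is dominating, and $|C|=\fd$.
\end{proof}

\begin{thm}[{\cite[Theorem~3.3]{ST}}]
Let $\kappa$ be $\fd$ or $\cf(\fd)$. A bi-$\kappa$-unbounded set exists if and only if $\fd\le\fr$.
\end{thm}

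\begin{proof}
$(\Leftarrow)$
Take the sets $x_\alpha$ from the proof of Theorem~\ref{thm:main}.
By~\eqref{eq:dom} and~\eqref{eq:unb}, the set $\set{x_\alpha}{\alpha<\fd}$ is bi-$\fd$-unbounded.
Let $C\sub\fd$ be cofinal, of order type $\cf(\fd)$. By~\eqref{eq:unb}, a bounded set
contains $x_\alpha$ or $x_\alpha\comp$ for fewer than $\cf(\fd)$ indices $\alpha\in C$.
Since $\cf(\fd)$ is regular, the set $\set{x_\alpha}{\alpha\in C}$ has cardinality
$\cf(\fd)$, and it is bi-$\cf(\fd)$-unbounded.

$(\Rightarrow)$
Suppose that $B$ is bi-$\kappa$-unbounded and $\fr<\fd$. Then $\kappa=\fd$ is regular.
By~\eqref{eq:R}, each $x\in B$ satisfies $x\le s$ or $x\comp\le s$ for some $s\in R$.
So $B$ is a union of fewer than $\fd$ sets of cardinality less than $\fd$, a contradiction.
\end{proof}

\section{Comments}

\subsection{Sources of the arguments}
In Theorem~\ref{thm:main}, the definition of $x_\alpha$ from a partition and a
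reaping set, and the estimate~\eqref{eq:unb}, follow the proof
in~\cite[Lemma~3.4]{ST} of Mej\'\i a's lemma~\cite{Mejia}. That lemma originates in
a result of Kamburelis and W\k{e}glorz~\cite{KW}. The one-line verification that the
sets $I_\beta$ are infinite replaces the appeal made there to a standard
fact on interval partitions~\cite[Theorem~2.10]{Blass}.
Obtaining concentration on $\Fin$ from the boundedness of compact sets
is an argument of Lawrence~\cite{Lawrence}; see~\cite[Lemma~2.3]{ST}.
Our addition is~\eqref{eq:dom}, which costs only the requirement $d_\alpha\le a$,
together with the passage to the antidiagonal.
The longer construction in~\cite[Theorem~2.1]{STZ} also gives a Menger set that is
not Scheepers, a different assertion that we do not reprove.

In Theorem~\ref{thm:zfc}, the idea of pairing unbounded functions with dominating ones
comes from the original proof. Choosing $b_\alpha$ inside $a_\alpha$ removes the
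interleaving lemma and its estimates, and the diagonal removes the group operation.

\subsection{Necessity of the hypothesis}
Menger real sets with a non-Menger product may exist when $\fr<\fd$~\cite{STZ}.
They cannot both be $\fd$-concentrated, so the hypothesis of Theorem~\ref{thm:main}
is equivalent to its conclusion.

\begin{prop}
If $\fr<\fd$, then the product of any two $\fd$-concentrated real sets is Menger.
\end{prop}

\begin{proof}
Let $X$ and $Y$ be $\fd$-concentrated on $P=\set{p_n}{n\in\N}$ and $Q=\set{q_n}{n\in\N}$,
and let $\cU_0,\cU_1,\dots$ be open covers of $X\times Y$.
Choose open sets $V_n\supseteq\{p_0,\dots,p_n\}$ and $W_n\supseteq\{q_0,\dots,q_n\}$
such that finitely many members of $\cU_n$ cover $V_n\times W_n$, and select those members.
With $R$ as in~\eqref{eq:R}, let
\[
X_0:=\bigcup_{s\in R}\Bigl(X\sm\bigcup_{n\in s}V_n\Bigr),\qquad
Y_0:=\bigcup_{s\in R}\Bigl(Y\sm\bigcup_{n\in s}W_n\Bigr).
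\]
By concentration and Lemma~\ref{lem:reg}, both sets have cardinality less than $\fd$.
Let $x\in X\sm X_0$ and $y\in Y\sm Y_0$. The set $\set{n}{x\in V_n}$ meets every
member of $R$, so it contains some $s\in R$. Since $y\in W_n$ for some $n\in s$,
the point $(x,y)$ is covered.

A second finite selection from each $\cU_n$ covers $(X_0\times Q)\cup(P\times Y_0)$,
a set of cardinality less than $\fd$. Every point still uncovered lies on a line
$\{x\}\times Y$ with $x\in X_0$, or on a line $X\times\{y\}$ with $y\in Y_0$.
By concentration, each of these lines has fewer than $\fd$ uncovered points.
By regularity, fewer than $\fd$ points remain in all, and a third selection covers them.
\end{proof}

This conclusion was known under the stronger hypothesis
$\mathfrak{u}<\mathfrak{g}$~\cite[Theorem~4.7]{MTZ}, and related results for sets
concentrated on $\Fin$ appear in~\cite{PSZ}. The reduction to few lines in the
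last paragraph of the proof is a familiar device; compare~\cite{CP}.

\end{document}
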